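# Network Observation and the Undecidability of Rationalizable Conjectural Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players often see the behavior of a few peers and infer the rest from common knowledge of rationality. Rationalizable conjectural equilibrium, and its network version, peer-confirming equilibrium, describe the resulting steady states. We show that they are undecidable, even in one fixed finite game with three players. We also identify exactly which observation networks are responsible. If a network avoids three small patterns, iterated elimination ends, every equilibrium is supported by finitely many conjectured profiles, and the equilibrium set is semialgebraic and decidable. On every other network each of these properties fails. This answers in the negative a question of FayazBakhsh and Fazli (2026) on finite witnesses. An undirected network is decidable if and only if it consists of one clique and isolated players.

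**JEL Classifications:** C63, C72, D83, D85

**Keywords:** Conjectural Equilibrium, Rationalizability, Networks, Higher-Order Beliefs, Undecidability

## 1. Introduction

A firm knows how its closest rivals behave, but not how their other rivals behave. Its conjectures about those distant firms are nevertheless constrained. They must explain what the firm sees, and they must attribute to others conjectures that are constrained in the same way.

Rubinstein and Wolinsky (1994) formalized this reasoning as *rationalizable conjectural equilibrium*. Lipnowski and Sadler (2019) developed the case in which a social network determines who knows whose strategy. The complete network gives Nash equilibrium, and the empty network gives correlated rationalizability. In finite games, both extremes are described by finitely many polynomial inequalities and can be computed. To our knowledge, it was not known whether the concepts in between can be computed.

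In this paper we show that in general they cannot. There is a three-player finite game in which no algorithm decides whether a given profile is an equilibrium. Approximation does not help. When the game is part of the input, no algorithm distinguishes behavior that occurs in no equilibrium from behavior that occurs with probability one in some equilibrium.

The mechanism is a chain of conjectures. One player holds a number fixed, because she observes it, and conjectures a second number. Another player holds the second number fixed and is free to replace the first. Suitable payoffs make each replacement one step of a computation. The original profile is then an equilibrium exactly when the computation never stops.

Our main result classifies all directed networks. Three patterns, which we call switches, triangles and forks, each allow arbitrary computation. A network with none of them has nested information, apart from at most one exceptional player. On such a network every hierarchy of conjectures can be replaced by a finite one. Cycles are not the dividing line: a single player who observes two strangers already produces undecidability.

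### Related Literature

The closest paper is FayazBakhsh and Fazli (2026), whose definitions we use. They show that membership is decidable on transitive tournaments. On the directed three-cycle they construct games in which probabilities double or halve from one conjecture to the next. Elimination may then fail to terminate, and conjectures that must be single profiles may require infinitely many profiles. In their example of the latter phenomenon, probabilistic conjectures restore a finite witness, and they leave open whether this always happens. We show that it does not, including on the three-cycle. Our construction extends their idea of passing a number around a cycle. The additional step is to prevent a player from averaging over conjectures.

Esponda (2013) and Fudenberg and Kamada (2015) develop related concepts for structural uncertainty and for extensive forms. Blume and Zame (1994) show that standard refinements of Nash equilibrium are semialgebraic, in contrast to what we find.

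Several of our tools have precedents. Indifference is used to impose algebraic equations in Bubelis (1979), Datta (2003), and Daskalakis, Goldberg and Papadimitriou (2009). The affine encoding of Turing machines follows Moore (1990) and Koiran, Cosnard and Garzon (1994). Two of our patterns are the obstructions that characterize threshold digraphs (Cloteaux et al., 2014).

Section 2 presents the model. Section 3 gives an example and states the classification. Sections 4 and 5 treat its two sides. Section 6 covers two-player games with public signals, and Section 7 concludes. Proofs are in the appendices.

## 2. Model

### 2.1 Networks and Payoffs

The players are $N=\{1,\dots,n\}$. A *network* $G$ is a directed graph on $N$ without loops, where $i\to j$ means that $i$ observes $j$. Let $C_i=\{i\}\cup\{j:i\to j\}$.

A *game* specifies finite action sets $A_i$ and payoffs $u_i$, extended multilinearly to $\Sigma=\prod_i\Delta(A_i)$. At a profile $\sigma$, player $i$ knows the mixed strategies $\sigma_{C_i}$. One can think of these as long-run frequencies of play.

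### 2.2 Conjectures and Equilibrium

Let $S\subseteq\Sigma$. Player $i$ is *justified at $\sigma$ by $S$* if $\sigma_i$ is a best response to a finitely supported probability distribution on
$$\{\tau\in S:\ \tau_{C_i}=\sigma_{C_i}\}.$$
We call this distribution a *conjecture*, and the profiles in its support its *atoms*.

The set $S$ is *self-sustaining* if it justifies every player at each of its members. The *equilibrium set* $R$ is the union of all self-sustaining sets, and is itself self-sustaining. A *witness* for $\sigma$ is a self-sustaining set containing $\sigma$.

This is rationalizable conjectural equilibrium in the mixed extension of the game, with signals $\sigma_{C_i}$. When all links are mutual, it is peer-confirming equilibrium.

### 2.3 Iterated Elimination

Set $R^0=\Sigma$. Let $J_i^t$ be the set of profiles at which $i$ is justified by $R^t$, and let $R^{t+1}=\bigcap_iJ_i^t$. These sets decrease in $t$.

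By Carathéodory's theorem, $|A_i|+1$ atoms suffice in a conjecture. Each $R^t$ is therefore semialgebraic, and for rational payoffs a description of it can be computed (Tarski, 1951). FayazBakhsh and Fazli (2026, Section 2.2) prove that $R=\bigcap_tR^t$ in every game and on every network.

## 3. Equilibrium Structure

### 3.1 An Example

Player 3 observes players 1 and 2, who do not observe each other. It does not matter whether they observe player 3.

Each of players 1 and 2 either quits or chooses a phase $\phi_i\in\mathbb Z_3$ and a bit $b_i$. A player *leads* if neither quits and her phase exceeds the other's by one. Quitting pays $0$. Any other action pays $0$ if the other player leads and player 3 accepts, and pays $-1$ otherwise.

Player 3 can accept, which pays $0$, or take one of two bets, which pay $D$ and $-D$. Here $D=b_1-2b_2$ if player 2 leads, $D=b_2-2b_1$ if player 1 leads, and $D=0$ otherwise.

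Write $x_i$ for the probability that $b_i=1$. Consider all profiles in which player 3 accepts, nobody quits, the phases are pure and distinct, and the leader's $x$ is half of the follower's. This set is self-sustaining. Player 3 finds both bets fair, and each of the others can conjecture that her opponent leads with half her own probability.

Take the member in which player 2 leads, $x_1=1$ and $x_2=1/2$, and take any witness for it. Since player 2 does not quit, in every atom of her conjecture player 1 surely leads and player 3 surely accepts. Player 3 observes both of them, so acceptance forces $x_1=1/4$. At such an atom, player 1 must in turn conjecture $x_2=1/8$, and so on. **Every witness is infinite.**

### 3.2 The Classification

We consider three patterns. Links that are not mentioned are unrestricted.

- A **switch** consists of four distinct players with $i\to p$, $j\to q$, $i\not\to q$ and $j\not\to p$.
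- A **triangle** consists of three players with $i\to j\to k\to i$ and none of the reverse links.
- A **fork** consists of distinct players $k,p,q$ with $k\to p$ and $k\to q$, together with players $i,j$ such that $p\in C_i\setminus C_j$ and $q\in C_j\setminus C_i$. We allow $i=p$ and $j=q$, as in the example.

Let $O$ be the set of players observed by someone else, and let $K_i=C_i\cap O$. The network is **nested** if the sets $K_i$ form a chain under inclusion. It is **almost nested** if there are distinct $v,w\in O$ such that, with $L=O\setminus\{v,w\}$,

- $K_w=O$ and $K_v=L\cup\{v\}$;
- every other $K_i$ either equals $L\cup\{w\}$ or is contained in $L$;
- the sets $K_i$ contained in $L$ form a chain.

**Theorem 1.** *For every network $G$, the following are equivalent.*

*(a) $G$ contains no switch, triangle or fork.*

*(b) $G$ is nested or almost nested.*

*(c) In every game on $G$, $R=R^t$ for some finite $t$.*

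*(d) In every game on $G$, every equilibrium has a finite witness.*

*(e) In every game on $G$, the set $R$ is semialgebraic.*

*(f) In every game on $G$ with rational payoffs, the set of rational profiles in $R$ is decidable.*

For instance, the path $1\to2\to3$ is almost nested, while the path $1\to2\to3\to4$ contains a switch. With mutual links the condition is especially simple.

**Corollary 1.** *An undirected network satisfies the conditions of Theorem 1 if and only if its non-isolated players form a clique.*

Thus with three players, peer-confirming equilibrium is decidable with zero, one or three edges, and undecidable with two.

## 4. Conjectures as Computations

We now extend the example from halving to arbitrary dynamics. A *transition rule* is a set
$$T=\{(s,s^+)\in[0,1]^d\times[0,1]^d:\ P(s,s^+)=0\},$$
where $P$ is a polynomial with rational coefficients. An *infinite path* is a sequence of states with $(s_m,s_{m+1})\in T$ for all $m\ge0$.

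**Proposition 1.** *Suppose $G$ contains a switch, triangle or fork. From $P$ one can compute a game on $G$ with rational payoffs, a player called the referee, and a set of her actions called accepting. One can also compute profiles $\sigma[s_0,s_1,s_2]$, given by rational polynomials in three states, in which the referee surely accepts. They have the following properties.*

*(i) If $s_0,s_1,s_2$ begin an infinite path, then $\sigma[s_0,s_1,s_2]\in R$.*

*(ii) If $\sigma[s_0,s_1,s_2]\in R$, an infinite path starts at $s_0$. If this profile has a finite witness, some such path visits only finitely many states.*

*(iii) If the referee accepts with positive probability in some equilibrium, an infinite path exists.*

In a switch or a triangle, there need not be any player who sees two consecutive states. A player can then bet only on the expectation of the next state, so her conjecture might average over incorrect states. To exclude this, strategies also carry the squares of the coordinates. Each player checks the squares that she observes. Since she believes that the next player does the same, she can bet on the mean squared error of her own conjecture. Declining that bet forces the error to be zero.

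**Theorem 2.** *Suppose $G$ contains a switch, triangle or fork.*

*(i) There is a game on $G$ with rational payoffs whose set of rational equilibria is $\Pi^0_1$-complete, and hence undecidable.*

*(ii) Given a rational game on $G$ and a set of actions of one player, no algorithm distinguishes the case in which the set has probability zero in every equilibrium from the case in which it has probability one in some equilibrium.*

*(iii) There is a game on $G$ in which $R$ is not semialgebraic.*

*(iv) There is a game on $G$ with an equilibrium that has no finite witness.*

## 5. Nested Observation and Finite Hierarchies

We next turn to the remaining networks. The first step is combinatorial.

**Lemma 1.** *A network with no switch, triangle or fork is nested or almost nested.*

In a nested network, a better-informed player cannot revise anything that a less-informed player observes. Once those observations are fixed, the less-informed player has only finitely many relevant types, namely the supports of her strategy. In an almost nested network, players $v$ and $w$ also know $\sigma_v$. We show that only finitely many features of $\sigma_v$ matter for whether they are justified.

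**Theorem 3.** *Suppose $G$ is nested or almost nested. In every game on $G$, elimination ends after a number of rounds bounded by a computable function of $|A_1|,\dots,|A_n|$, and every equilibrium has a finite witness.*

A single algorithm therefore computes $R$ for all rational games on all of these networks.

*Remark 1.* Theorems 1–3 also hold if conjectures must have a single atom. The equilibria constructed in Proposition 1 use only such conjectures. The proof of Theorem 3 applies unchanged when "conjecture" is read in this restricted sense.

## 6. Incorporating Public Signals

Every network on two players is nested. With other forms of feedback, however, two players suffice for undecidability.

Suppose each action profile generates a distribution over finitely many public signals. A player observes her own strategy and the signal distribution induced by $\sigma$. Define justification and equilibrium as before, with atoms required to match these two observations.

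**Proposition 2.** *There is a finite two-player game with rational payoffs and rational signal probabilities whose set of rational equilibria is undecidable.*

The signal takes the place of player 3 in the example. Every conjecture must reproduce its distribution, so it imposes the same equations at every level of the hierarchy.

## 7. Concluding Remarks

We have determined the networks on which rationalizable conjectural equilibrium can be computed. The same condition governs termination of elimination, finite witnesses and semialgebraicity. Outside this class, an analyst can eventually refute any profile that is not an equilibrium, but no mechanically checkable form of certificate covers all profiles that are.

Two limitations should be noted. Our games have payoff ties, and we make no claim about generic payoffs. Also, the bounds in Theorem 3 are large, and we do not determine the exact complexity of the decidable cases.

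## Appendix A. Proofs of Theorems

### Proof of Theorem 1

Lemma 1 gives (a)⇒(b), and Theorem 3 gives (b)⇒(c),(d). By Section 2.3, (c) implies (e) and (f). By Theorem 2, each of (d), (e) and (f) implies (a). ∎

### Proof of Theorem 2

A finite union of rational affine subspaces is the zero set of a product of sums of squares. Its intersection with the cube is therefore a transition rule. We apply Proposition 1 to rules of this kind.

**Part (iv).** Let $d=1$ and $T=\{s^+=s/2\}$. The unique path from $1$ visits infinitely many states. Hence $\sigma[1,\frac12,\frac14]$ is an equilibrium with no finite witness.

**Part (iii).** Let $T=\{s^+=2s\}\cup\{(1,1)\}$. Then
$$\{s\in[0,\tfrac14]:\ \sigma[s,2s,4s]\in R\}=\{0\}\cup\{2^{-m}:m\ge2\}.$$
This set is not semialgebraic, and it is a polynomial preimage of $R$.

**Encoding a machine.** Fix a deterministic one-tape Turing machine with symbols $0,\dots,b-1$, where $0$ is blank. Assign distinct rationals $\eta(r,a)\in[0,1]$ to the pairs of a control state $r$ and a scanned symbol $a$. Encode a half-tape $a_1,a_2,\dots$, read away from the head, by $\sum_m2a_m(2b)^{-m}$. A configuration is then a state $s=(\eta,\alpha,\beta)$, where $\alpha$ and $\beta$ encode the left and right half-tapes.

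Suppose that at $(r,a)$ the machine writes $a'$, enters $r'$ and moves right. For each symbol $a''$, include in $T$ the set defined by
$$\eta=\eta(r,a),\qquad \eta^+=\eta(r',a''),\qquad 2b\,\alpha^+=2a'+\alpha,\qquad 2b\,\beta=2a''+\beta^+.$$
For left moves, exchange $\alpha$ and $\beta$. Halting pairs contribute nothing. The codes of any infinite run form an infinite path.

Conversely, each $y\in[0,1]$ has at most one representation $2by=2a+y'$ with $a$ a symbol and $y'\in[0,1]$. Decode $y$ as $a$ followed by the decoding of $y'$, or as a blank half-tape if there is no representation. This inverts the encoding. It also sends every pair in $T$ to two consecutive configurations. Hence every infinite path decodes to an infinite run.

**Part (i).** Take a machine whose halting problem on finite inputs is $\Sigma^0_1$-complete. Given an input, run the machine for two steps. If it has halted, output $\sigma[s,s,s]$ for a fixed rational state $s$ without a successor. Otherwise output $\sigma[s_0,s_1,s_2]$, where $s_0,s_1,s_2$ are the rational codes of the first three configurations. The output lies in $R$ exactly when the machine never halts.

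This proves hardness. The set is in $\Pi^0_1$ because $R=\bigcap_tR^t$ and membership in $R^t$ is decidable uniformly in $t$.

**Part (ii).** Hooper (1966) proves that it is undecidable whether a given deterministic Turing machine has some configuration from which it never halts, where tapes may contain infinitely many nonblank symbols. If there is one, Proposition 1(i) gives an equilibrium in which the referee surely accepts. If there is none, no infinite path exists, and by Proposition 1(iii) she never accepts. ∎

### Proof of Theorem 3

We treat the almost nested case. For a nested network, omit everything concerning $v$ and $w$.

Let $U=N\setminus O$ and $B_i=K_i\setminus\{v\}$. The sets $B_i$ form a chain, so we may number the players with $B_1\subseteq\dots\subseteq B_n$. Note that

- $C_i=B_i\cup\{i\}$ for $i\in U\cup\{v\}$;
- $C_w=B_w\cup\{v\}=O$;
- $C_i=B_i$ for all other players.

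A *$B$-cylinder* is the set of all profiles with a given value of $\sigma_B$.

**Step 1: Finitely many labels.** Consider pairs $(D,\mathcal F)$, where $D\subseteq A_w$ and $\mathcal F=(\mathcal F_h)_{h\in U}$ specifies a family of supports for each $h\in U$. Let $\chi(\sigma_L,\sigma_v)$ be the set of pairs with the following property. All actions in $D$ are best responses of $w$ to some conjecture whose atoms agree with $(\sigma_L,\sigma_v)$ and satisfy $\operatorname{supp}\tau_h\in\mathcal F_h$ for all $h\in U$. The map $\chi$ takes finitely many values.

Two kinds of change to a profile are *neutral*:

- replacing $\sigma_h$, for $h\in U$, by a strategy with the same support;
- replacing $\sigma_v$ by a strategy with the same support and the same value of $\chi(\sigma_L,\cdot)$.

We claim that neutral changes preserve membership in every $J_i^t$, and hence in every $R^t$. Put $J_i^{-1}=\Sigma$ and use induction on $t$. Consider a neutral change to the strategy of $h\in U\cup\{v\}$.

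If $h\notin C_i$, there is nothing to prove.

If $i=h$, make the same change in every atom of her conjecture. It is neutral at each atom, since for $h=v$ the atoms share $\sigma_L$. By induction the new atoms lie in $R^t$. Her expected payoff from each pure action is unchanged, and so is her support. She therefore remains justified.

The remaining case is $h=v$ and $i=w$. By induction, for each $g\in U$, a profile $\tau$ with $\tau_O=\sigma_O$ lies in $J_g^{t-1}$ exactly when $\operatorname{supp}\tau_g$ belongs to some family $\mathcal F_g$. This family does not depend on $\sigma_v$, because $v\notin C_g$. For $g\in O$ we have $C_g\subseteq O$, so $\tau\in J_g^{t-1}$ exactly when $\sigma\in J_g^{t-1}$. Consequently $\sigma\in J_w^t$ if and only if
$$\sigma\in\bigcap_{g\in O}J_g^{t-1}\qquad\text{and}\qquad(\operatorname{supp}\sigma_w,\mathcal F)\in\chi(\sigma_L,\sigma_v).$$
The change preserves both conditions, which proves the claim.

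Give each $i\in U$ the *label* $\operatorname{supp}\sigma_i$. Give $v$ and $w$ the label $(\operatorname{supp}\sigma_v,\chi(\sigma_L,\sigma_v))$, and give all other players a constant label. Each player has at most $M$ labels, where $M$ is computable from the numbers of actions. By the claim, membership in $J_i^t$ depends only on $\sigma_{B_i}$ and on $i$'s label.

**Step 2: Elimination ends.** Put $B_{n+1}=N$, $D_{n+1}=0$ and $D_k=(M+1)(D_{k+1}+1)$. We prove the following by downward induction on $k$.

> Let $X$ be a $B_k$-cylinder and $0\le a\le b$. If $J_i^t\cap X$ is constant over $t\in[a,b]$ for every $i<k$, then it is constant over $t\in[a+D_k,b]$ for every $i$.

This is immediate for $k=n+1$. Let $k\le n$, and assume $b>a+D_k$, since otherwise there is nothing to prove.

The set $J_k^t\cap X$ decreases in $t$ and is a union of label classes. It therefore changes at most $M$ times. Hence it is constant over some interval $[a',a'+D_{k+1}+1]\subseteq[a,a+D_k]$. Apply the induction hypothesis on this interval to each $B_{k+1}$-cylinder in $X$. With $t_0=a'+D_{k+1}$, we obtain
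$$J_i^{t_0}\cap X=J_i^{t_0+1}\cap X\quad\text{for all }i.$$

For $i\ge k$ we have $B_k\subseteq C_i$, so $i$'s conjectures at members of $X$ stay in $X$. Thus $J_i^{t+1}\cap X$ is a fixed function of $\bigcap_gJ_g^t\cap X$. The sets with $i<k$ are constant until time $b$ by assumption. It follows that all the sets are constant over $[t_0,b]$, completing the induction.

For $k=1$ the hypothesis is empty. Hence $R^t$ is constant for $t\ge D_1+1$, and it then equals $R$. In particular, neutral changes preserve $R$.

**Step 3: Finite witnesses.** Let $\sigma\in R$. Start from $\{\sigma\}$ and process the players in the order $1,\dots,n$. At $i$'s turn, list the finitely many $B_i$-cylinders that meet the current set. For each of them, and each label of $i$ that occurs in its intersection with $R$, choose one profile in that intersection with that label. Add the atoms of a conjecture on $R$ that justifies $i$ there.

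Call the resulting finite set $S_0\subseteq R$. The atoms added at $i$'s turn meet no new $B_g$-cylinder for any $g\le i$. So, for every $i$, each $B_i$-cylinder that meets $S_0$ has been processed.

Let $S_1$ consist of all $\rho\in R$ such that $\rho_{O\setminus\{v\}}$ occurs in some member of $S_0$ and $\rho_v$ occurs in some member of $S_0$. There are finitely many values of $\rho_O$ on $S_1$. For each, choose a conjecture on $R$ that justifies $w$. Its atoms lie in $S_1$, because $C_w=O$.

For $h\in U$, let $V_h$ be the finite set of her strategies that occur in $S_0$ or in these atoms. Define
$$S=\{\rho\in S_1:\ \rho_h\in V_h\text{ for all }h\in U\}.$$
This set is finite, contains $S_0$, and justifies $w$ at each of its members.

Now take $\rho\in S$ and $i\ne w$. The $B_i$-cylinder of $\rho$ meets $S_0$. Hence $S_0$ contains the atoms of a conjecture that justifies $i$ at a profile with the same $B_i$-coordinates and the same label as $\rho$.

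If $C_i=B_i$, that conjecture justifies her at $\rho$. Otherwise $i\in U\cup\{v\}$. Replace her strategy by $\rho_i$ in each atom. These changes are neutral, so the new atoms lie in $R$, and by the definition of $S$ they lie in $S$. They justify her at $\rho$, because her support is unchanged. Thus $S$ is a finite witness for $\sigma$. ∎

## Appendix B. Remaining Proofs

### Proof of Proposition 1

**Messages and tests.** Let $\delta=\max\{2,\deg P\}$, and let $\mathcal M$ be the set of monomials of degrees $1,\dots,\delta$ in the coordinates of $e=(s,s^+)$. Write $x(e)=(m(e))_{m\in\mathcal M}$. For a polynomial $F$ of degree at most $\delta$, let $F[x]$ be the affine function obtained by replacing each nonconstant monomial $m$ by a variable $x_m$. Then $F[x(e)]=F(e)$.

A *message* is a pair $z=(x,c)\in[0,1]^{\mathcal M}\times[0,1]^{\mathcal M}$. It is *valid* if $x=x(e)$ for some $e\in T$, and we then say that it *carries* $e$. The *tests* are the following functions of two messages $z=(x,c)$ and $z'=(x',c')$:
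$$c'_m-x_m\qquad(m\in\mathcal M),\tag{1}$$
$$x_{mm'}-x_mc'_{m'}\qquad(m,\,m',\,mm'\in\mathcal M),\tag{2}$$
$$P[x],\tag{3}$$
$$\|s\|^2[x']-2\sum_{\ell=1}^d s^+_\ell[x]\,s_\ell[x']+\|s^+\|^2[x].\tag{4}$$
In (4), $s_\ell$ and $s_\ell^+$ denote coordinate functions. Every test is affine in each message separately. We use two facts.

*Fact A. Let $z$ be a message and $Z'$ a random message with $\mathbb E\,g(z,Z')=0$ for every test $g$. Then $z$ is valid. If $z$ carries $(s,s^+)$ and $Z'$ is surely valid, then $Z'$ surely carries a transition that starts at $s^+$.*

Indeed, (1) gives $\mathbb E\,c'=x$, and then (2) gives $x_{mm'}=x_mx_{m'}$. So $x=x(e)$, where $e$ consists of the degree-one coordinates of $x$. By (3), $e\in T$. If $Z'$ carries a transition starting at $s'$, then (4) equals $\|s'-s^+\|^2$. Its expectation vanishes only if $s'=s^+$ surely.

*Fact B. If $e\in T$ and $e'$ starts where $e$ ends, all tests vanish at $z=(x(e),c)$ and $z'=(x(e'),x(e))$, for every $c$.*

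This follows by substitution. We call such a $z'$ a *successor* of $z$. Call a message *live* if it carries the first transition of an infinite path. Every live message has a live successor.

In the games below, a *carrier* has an action component in $\{0,1\}^{\mathcal M}\times\{0,1\}^{\mathcal M}$. Her message is the mean of this component. She *sends* $z$ if she draws its bits independently with means $z$. Distinct players randomize independently. Hence the expectation of a test applied to two carriers' components equals the test applied to their messages.

A player with two roles chooses one action component for each role. Players without a role have one action. Payoffs that are not specified are zero.

**Case 1: A switch or a triangle.** There are pairs $(i_h,p_h)$, indexed cyclically, such that the $i_h$ are distinct, the $p_h$ are distinct, and
$$i_h\to p_h,\qquad p_{h+1}\notin C_{i_h}.$$
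For a switch take $(i,p),(j,q)$. For a triangle take $(i,j),(j,k),(k,i)$.

Each $p_h$ is a carrier. Each $i_h$ chooses between accepting, which pays $0$, and bets paying $g$ or $-g$. Here $g$ ranges over

- the tests applied to the components of $p_h$ and $p_{h+1}$, in that order;
- the indicator that $i_{h+1}$ does not accept.

None of these payoffs depends on $i_h$'s own carrier component, if she has one. Acceptance is optimal exactly when every $g$ has expectation zero. The referee is $i_0$. In $\sigma[s_0,s_1,s_2]$, every $i_h$ accepts and every carrier sends $(x(s_0,s_1),0)$.

For (i), consider all profiles in which every $i_h$ accepts and every carrier sends a live message. Player $i_h$ conjectures the single profile obtained by changing the message of $p_{h+1}$ to a live successor of the message of $p_h$. This profile lies in the set and agrees with her observations. By Fact B, all her bets pay zero in expectation. The remaining players have zero payoffs and can conjecture the actual profile. So the set is self-sustaining, which proves (i).

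For (ii) and (iii), let $S$ be self-sustaining, and suppose $i_h$ accepts with positive probability at $\sigma\in S$. The message of $p_h$ is the same in all atoms of her conjecture. By Fact A it is valid.

In each atom $i_{h+1}$ surely accepts. The same argument, applied at that atom, shows that the message of $p_{h+1}$ there is valid. By the second part of Fact A, its transition starts where that of $p_h$ ends.

Choose an atom and repeat. We obtain an infinite path that begins with the transition carried by $p_h$ at $\sigma$. Each of its transitions is carried in some member of $S$. This proves (ii) and (iii).

**Case 2: A fork.** The players $i,j,k$ are distinct, and the only possible coincidences among the five players are $i=p$ and $j=q$.

Players $p$ and $q$ are carriers, and each also chooses a phase in $\mathbb Z_3$. Say that $q$ leads if $\phi_q=\phi_p+1$, and that $p$ leads if $\phi_p=\phi_q+1$.

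Players $i$ and $j$ accept or quit, and quitting pays $0$. Acceptance pays $i$ zero if $q$ leads and both $j$ and $k$ accept, and $-1$ otherwise. Symmetrically, it pays $j$ zero if $p$ leads and both $i$ and $k$ accept, and $-1$ otherwise.

The referee is $k$. She accepts, which pays $0$, or bets on either sign of one of the functions
$$\mathbf 1\{q\text{ leads}\}\,g(a_p,a_q),\qquad \mathbf 1\{p\text{ leads}\}\,g(a_q,a_p),\qquad \mathbf 1\{i\text{ quits}\},\tag{5}$$
where $g$ is a test and $a_p,a_q$ are the carrier components.

In $\sigma[s_0,s_1,s_2]$, players $i,j,k$ accept. Carrier $p$ has phase $0$ and sends $(x(s_0,s_1),0)$. Carrier $q$ has phase $1$ and sends $(x(s_1,s_2),x(s_0,s_1))$.

For (i), consider all profiles in which $i,j,k$ accept, the phases are pure and distinct, both carriers send live messages, and the leader's message is a successor of the other's. By Fact B, player $k$ is justified by the actual profile.

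Player $i$ conjectures that $q$ has phase $\phi_p+1$ and sends a live successor of $p$'s message, with everything else unchanged. This is allowed because $q\notin C_i$. The conjectured profile lies in the set and gives her the maximal payoff $0$. Player $j$ is symmetric, and the other players are indifferent. This proves (i).

For (ii), let $S$ be self-sustaining, and suppose $i$ surely accepts at $\sigma\in S$. Her payoffs are nonpositive and quitting pays zero. Hence in each atom $\tau$ of her conjecture, $q$ surely leads and both $j$ and $k$ surely accept.

Player $k$ observes both carriers. Her acceptance at $\tau$ therefore implies that all tests vanish at the messages of $\tau_p=\sigma_p$ and $\tau_q$. By Fact A, the message of $\sigma_p$ is valid. The symmetric argument, applied to $j$ at $\tau$, shows that the message of $\tau_q$ is valid. By Fact A again, the two transitions are consecutive. Alternating between $i$ and $j$ gives an infinite path whose transitions are carried in members of $S$. This proves (ii).

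Finally, if $k$ accepts with positive probability at a member of $S$, then $i$ surely accepts in every atom of $k$'s conjecture. The preceding argument applies there and proves (iii). ∎

### Proof of Lemma 1

Call $(i,j,p,q)$ a *crossing* if $p\in K_i\setminus K_j$ and $q\in K_j\setminus K_i$. Since there is no switch, every crossing has $p=i$ or $q=j$. Since there is no fork, no player outside $\{p,q\}$ observes both $p$ and $q$.

Suppose the network is not nested. By symmetry there is a crossing of the form $(v,j,v,w)$. In particular $v\not\to w$. Let $L=O\setminus\{v,w\}$.

*Step 1: $w$ is the only observer of $v$.* Suppose $k\ne w$ observes $v$. Then $k\not\to w$. Let $l$ be an observer of $w$. We have $l\ne v$, so $l\not\to v$. Now $k\to v$ and $l\to w$ form a switch, a contradiction. Since $v\in O$, we conclude that $w\to v$. It also follows that $j\notin\{v,w\}$ and $j\to w$.

*Step 2: $K_w=O$.* Suppose $m\in O\setminus K_w$, and let $k$ observe $m$. If $k\ne v$, then $w\to v$ and $k\to m$ form a switch. So $v$ is the only observer of $m$. If $j\ne m$, then $v\to m$ and $j\to w$ form a switch. If $j=m$, then $m\to w\to v\to m$ is a triangle. Both are excluded.

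*Step 3: $K_v=L\cup\{v\}$.* Let $m\in L$. Player $w$ observes both $v$ and $m$, and $m\not\to v$. If also $v\not\to m$, these three players would form a fork.

*Step 4: The other players.* Let $h\notin\{v,w\}$. Then $v\notin K_h$. If $w\in K_h$ and some $m\in L$ is missing from $K_h$, then $h\to w$ and $v\to m$ form a switch. So $K_h=L\cup\{w\}$ or $K_h\subseteq L$.

Finally, Steps 1–3 apply to every crossing. They show that, of any two incomparable sets $K_h$, one omits just a single member of $O$. Sets contained in $L$ omit at least two members, so they form a chain. ∎

### Proof of Corollary 1

In an undirected network, $O$ is the set of non-isolated players. The network cannot be almost nested, since that requires a one-way link from $w$ to $v$. If two members of $O$ are not adjacent, their sets $K_i$ are incomparable. If $O$ is a clique, each $K_i$ is either $O$ or empty. ∎

### Proof of Proposition 2

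Use Case 2 of Proposition 1 with $i=p$ and $j=q$, and with the rule $T$ from Theorem 2(i). Delete player $k$ and the requirement that she accept.

Let $f_1,\dots,f_r$ be the functions in the first two families of (5), scaled by a positive rational to lie in $[-1,1]$. At action profile $a$, the public signal equals $(\ell,\pm)$ with probability $(1\pm f_\ell(a))/(2r)$. Its distribution is uniform exactly when every $f_\ell$ has expectation zero.

Let $s_0,s_1,s_2$ encode three consecutive configurations. By Fact B, the signal distribution at $\sigma[s_0,s_1,s_2]$ is uniform. It is therefore uniform at every profile reached from there by a chain of conjectures. This supplies the equations that $k$'s acceptance supplied in the proof of Proposition 1(ii). So if the profile is an equilibrium, an infinite path starts at $s_0$.

Conversely, the signal distribution is uniform throughout the set constructed for Proposition 1(i), so that set remains self-sustaining. Thus the profile is an equilibrium exactly when the machine never halts from $s_0$. ∎
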